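\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\rk}{{\rm rank}}

\begin{document}

\baselineskip=15pt

\title[Very ampleness on flag bundles over a curve]{Very ample line
bundles on flag bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a vector bundle $E$ on a smooth projective curve $X$, in any
characteristic. Biswas and Parameswaran showed that the sign of a single
rational number decides whether the tautological line bundle on the
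Grassmann bundle $\Gr_r(E)$ is ample. We find the best possible condition,
in terms of this number and the genus, for a line bundle on $\Gr_r(E)$ to be
globally generated, very ample, or $\ell$--very ample. On any $G/P$--bundle
over $X$, we prove that the pullback of $K_X$ tensored with $\ell+2$ ample
line bundles is $\ell$--very ample. As an application, Fujita's freeness and
very ampleness conjectures hold for all these flag bundles in every
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Extending a theorem of Miyaoka \cite{Mi}, Biswas and Parameswaran determined
the ample line bundles on the flag bundles of a vector bundle over a curve
\cite{BP}. The purpose of this paper is to make their criterion effective,
with optimal bounds.

Throughout, $k$ is an algebraically closed field of arbitrary characteristic,
and $X$ is an irreducible smooth projective curve over $k$ of genus $g$. If
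${\rm Char}(k)=p>0$, we write $F_X$ for the absolute Frobenius morphism of
$X$.

Take a vector bundle $E$ on $X$ and an integer $r\in[1,\rk(E)-1]$. Let
$$
\varphi\,:\,\Gr_r(E)\,\longrightarrow\,X
$$
be the Grassmann bundle of rank $r$ quotients, and let $\cO_{\Gr_r(E)}(1)$ be
the determinant of the universal quotient. In characteristic zero, list the
slopes of the successive quotients of the Harder--Narasimhan filtration of
$E$, repeating each slope as many times as the rank of its quotient. Define
$$
\vartheta_{E,r}\,\in\,\mathbb Q
$$
to be the sum of the $r$ smallest numbers in the list. In characteristic $p$,
form the same sum for $(F^\delta_X)^*E$ and divide it by $p^\delta$; the result
is independent of $\delta$ for large $\delta$ \cite[Theorem 2.7]{La}. Up to
the factor $p^\delta$, this is the number $\theta_{E,r}$ of \cite{BP}. The
main theorem of \cite{BP} says that $\cO_{\Gr_r(E)}(1)$ is ample exactly when
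$\vartheta_{E,r}>0$, and nef exactly when $\vartheta_{E,r}\geq 0$.

A line bundle $L$ on a projective variety $Y$ is \textit{$\ell$--very ample}
if the restriction map
\begin{equation}\label{res}
H^0(Y,\,L)\,\longrightarrow\,H^0(Z,\,L\vert_Z)
\end{equation}
is surjective for all subschemes $Z$ of length at most $\ell+1$. For $\ell=0$
this means globally generated, and for $\ell=1$ it means very ample. We call
$L$ \textit{$\ell$--jet ample} if \eqref{res} is surjective whenever the ideal
of $Z$ is a product $\fm_{y_1}\cdots\fm_{y_{\ell+1}}$ of ideals of closed
points, repetitions being allowed. The second property implies the first.

\begin{theorem}\label{thmA}
Fix integers $r,m\geq 1$ and $\ell\geq 0$, a rational number $\vartheta$, and a
line bundle $N$ on $X$. Consider the condition
\begin{equation}\label{cond}
m\geq\ell\quad\text{and}\quad
m\lceil n\vartheta\rceil+n(\deg N-2g+2)\,\geq\,\ell+2\ \text{ for all
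integers } n\geq 1.
\end{equation}

If \eqref{cond} holds, then $\cO_{\Gr_r(E)}(m)\otimes\varphi^*N$ is
$\ell$--very ample for every $E$ with $\vartheta_{E,r}=\vartheta$. In
characteristic zero it is $\ell$--jet ample.

Conversely, assume that $g\geq 1$, and if ${\rm Char}(k)=p>0$, assume that $X$
has positive $p$--rank. If \eqref{cond} fails, then there is a vector bundle
$E$ on $X$ with $\vartheta_{E,r}=\vartheta$ such that
$\cO_{\Gr_r(E)}(m)\otimes\varphi^*N$ is not $\ell$--very ample.
\end{theorem}

(The two parts are Proposition \ref{suff} and Proposition \ref{nec}.)

It is enough to check \eqref{cond} for $n$ up to the denominator of
$\vartheta$. A general curve of positive genus has positive $p$--rank, and the
case $g=0$ is elementary (Remark \ref{rem0}). So \eqref{cond} cannot be
weakened in any genus or characteristic. For example, if $g\geq 1$ and
$\vartheta_{E,r}>0$, then $\cO_{\Gr_r(E)}(m)$ is very ample for
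\begin{equation}\label{power}
m\,>\,2+\frac{2g-2}{\vartheta_{E,r}}\, ,
\end{equation}
and this bound is optimal when $1/\vartheta_{E,r}$ is an integer. Also,
$\cO_{\Gr_r(E)}(3)\otimes\varphi^*K_X$ is very ample, however small the
positive number $\vartheta_{E,r}$ may be.

The last statement resembles the theorem of Lefschetz for abelian varieties,
and it extends to all flag bundles. By a \textit{flag bundle} we mean
$$
\varphi\,:\,Y\,=\,E_G/P\,\longrightarrow\,X\, ,
$$
where $G$ is a connected reductive group, $P\subsetneq G$ is a reduced
parabolic subgroup, and $E_G$ is a principal $G$--bundle on $X$. This
includes the flag bundles of vector bundles and their fiber products.

\begin{theorem}\label{thmB}
For any ample line bundles $L_1,\cdots,L_{\ell+2}$ on a flag bundle $Y$, the
line bundle $\varphi^*K_X\otimes L_1\otimes\cdots\otimes L_{\ell+2}$ is
$\ell$--very ample. In characteristic zero it is $\ell$--jet ample.
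\end{theorem}

Fujita conjectured that for an ample line bundle $L$ on a smooth projective
variety $Y$, the line bundle $K_Y\otimes L^{\otimes s}$ is globally generated
for $s\geq\dim Y+1$ and very ample for $s\geq\dim Y+2$ \cite{Fuj}. For a flag
bundle, let $\iota$ be the largest degree of $K^{-1}_{G/P}$ on a Schubert line
of $G/P$. We always have $\iota\leq\dim Y$. For $\Gr_r(E)$ we have
$\iota=\rk(E)$, and for complete flag bundles $\iota=2$.

\begin{theorem}\label{thmC}
Let $L_1,\cdots,L_s$ be ample line bundles on a flag bundle $Y$, where
$s\geq\iota+\ell+1$. Then $K_Y\otimes L_1\otimes\cdots\otimes L_s$ is
$\ell$--very ample, and in characteristic zero it is $\ell$--jet ample. In
particular, both conjectures of Fujita hold for $Y$ in every characteristic.
\end{theorem}

These two theorems are proved in Section \ref{sec5}. We show there that the
number of factors cannot be lowered in either of them, and that the statements
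on jets fail in every positive characteristic. For flag bundles of Picard
number greater than two, Theorem \ref{crit} gives a sufficient condition more
flexible than Theorem \ref{thmB}, but we do not prove a converse like the one
in Theorem \ref{thmA}.

The computation in \cite{BP} was followed by that of the pseudo-effective cone
of $\Gr_r(E)$ \cite{BHP}, and of the ample and movable cones of $E_G/P$ in
characteristic zero \cite{FLQ}. Effective results have mostly concerned
projective bundles. The usual slope argument, as in Butler's paper \cite{Bu},
gives very ampleness when $m\vartheta+\deg N>2g$, an inequality which implies
\eqref{cond} for $\ell=1$. Finer criteria for projective bundles over elliptic
curves are in \cite{ABB}. For projective bundles over complex curves, the
case $\ell=0$ of Theorem \ref{thmC} is due to Chen, K\"uronya, Mustopa and Stix
\cite{CKMS}, and the case $\ell=1$ is a recent theorem of Dao \cite{Da}. A
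proof of the freeness conjecture for all complex projective manifolds has been
announced \cite{Op}. In positive characteristic, Fujita's conjectures fail for
some surfaces \cite{GZZ}.

As in \cite{Da}, we reduce the surjectivity of \eqref{res} to a vanishing
statement on $X$, and we exploit the integrality of degrees. Our way of
obtaining the vanishing is to impose the conditions defining $Z$ one at a
time. Each condition turns a bundle whose quotients have positive degree into
one whose quotients have nonnegative degree, and each additional ample factor
restores the positivity. This works in positive characteristic too, although
the intermediate bundles need not be nef there.

\section{Preliminaries}

For a nonzero vector bundle $W$ on $X$, let $\mu_{\min}(W)$ and
$\mu_{\max}(W)$ be the smallest and the largest Harder--Narasimhan slopes. So
$\mu_{\min}(W)$ is the least slope of a nonzero quotient bundle of $W$. We have
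${\rm Hom}(W,W')=0$ if $\mu_{\min}(W)>\mu_{\max}(W')$. Hence by Serre duality,
\begin{equation}\label{van}
H^1(X,\,K_X\otimes W)\,=\,0\quad\text{if}\quad\mu_{\min}(W)>0\, .
\end{equation}
Pullback by a finite separable morphism of smooth curves preserves
semistability, by Galois descent of the Harder--Narasimhan filtration. It
therefore multiplies $\mu_{\min}$ and $\mu_{\max}$ by the degree of the
morphism.

An ample vector bundle has $\mu_{\min}>0$. Extensions of ample bundles are
ample, and ampleness can be tested after a finite surjective pullback
\cite[Corollary 3.4, Proposition 4.3]{Ha}. In characteristic zero, $W$ is nef
if $\mu_{\min}(W)\geq 0$, and the tensor product of a nef bundle with an ample
bundle is ample \cite[Theorems 6.4.15 and 6.2.12]{Laz}.

\begin{lemma}\label{elem}
Let $W$ be a vector bundle on $X$ with $\mu_{\min}(W)>0$.
\begin{enumerate}
\item If $A\subset W$ is a subsheaf such that $W/A$ has length at most one,
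then $\mu_{\min}(A)\geq 0$.
\item If there is a generically surjective homomorphism from $W$ to a nonzero
vector bundle $W'$, then $\mu_{\min}(W')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A/A_0$ be a nonzero quotient bundle of $A$, and let $W_0$ be the
saturation of $A_0$ in $W$. Then $A/A_0$ is a subsheaf of $W/W_0$ of colength
at most one. As $\deg(W/W_0)$ is a positive integer, we get
$\deg(A/A_0)\geq 0$.

If $Q$ is a nonzero quotient bundle of $W'$, then the image of $W$ in $Q$ has
full rank and positive degree. So $\deg Q>0$.
\end{proof}

We now recall the facts about flag varieties that will be used; see
\cite[Part II, Chapters 2, 4, 8 and 14]{Ja} and \cite[Section 3.1]{BK}. The
one dimensional Schubert varieties in $G/P$ are called \textit{Schubert lines}.
If there are $\nu$ of them, then taking degrees on them identifies
${\rm Pic}(G/P)$ with ${\mathbb Z}^\nu$. A line bundle is nef if and only if
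all these degrees are nonnegative. In that case it is globally generated, and
its higher cohomology vanishes (Kempf). It is ample if and only if all the
degrees are positive, and then it is very ample. For nef line bundles $M$ and
$M'$, the multiplication
\begin{equation}\label{mult}
H^0(G/P,\,M)\otimes H^0(G/P,\,M')\,\longrightarrow\,H^0(G/P,\,M\otimes M')
\end{equation}
is surjective (Ramanan and Ramanathan). All this holds in every
characteristic. We denote by $\cO_{G/P}(1)$ the very ample line bundle of
degree one on every Schubert line.

\begin{lemma}\label{fiber}
A line bundle $M$ on $G/P$ of degree at least $\ell$ on every Schubert line is
$\ell$--jet ample.
\end{lemma}

\begin{proof}
Fix points $y_1,\cdots,y_{\ell+1}$. The nef line bundle
$M\otimes\cO_{G/P}(-\ell)$ has a section vanishing at none of them. So it
suffices to treat $\cO_{G/P}(\ell)$, and hence to treat $\cO(\ell)$ on a
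projective space. Choose an affine chart containing the points, with
coordinates $t_i$. The products
$\prod_{j=1}^{\ell+1}(t_{i_j}-t_{i_j}(y_j))$ lie in
$\fm_{y_1}\cdots\fm_{y_{\ell+1}}$. By induction on the degree, every polynomial
is therefore congruent modulo this ideal to one of degree at most $\ell$.
\end{proof}

The flag bundle $Y=E_G/P$ depends only on the principal bundle induced by $E_G$
for the adjoint group of $G$. The adjoint group is the quotient, by a central
torus, of a reductive group with simply connected derived group. Principal
bundles lift to this larger group because
$H^2_{\text{\'et}}(X,{\mathbb G}_m)=0$. So we may, and will, assume that
$[G,G]$ is simply connected. Then every line bundle on $G/P$ is associated to
a character of $P$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. As in
\cite{Ja}, the positive roots are the weights of $T$ in
${\rm Lie}(G)/{\rm Lie}(B)$. Let
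$$
\widetilde Y\,:=\,E_G/B\,\stackrel{\rho}{\longrightarrow}\,Y
$$
be the projection, and put $\widetilde\varphi:=\varphi\circ\rho$. A character
$\chi$ of $B$ gives an associated line bundle $\cL_\chi$ on $\widetilde Y$. A
line bundle on $Y$ which is trivial on the fibers of $\varphi$ comes from $X$.
So for any line bundle $L$ on $Y$ we have
\begin{equation}\label{chi}
\rho^*L\,=\,\cL_\chi\otimes\widetilde\varphi^*N
\end{equation}
for some character $\chi$ of $P$ and some line bundle $N$ on $X$. Suppose that
$L$ is \textit{$\varphi$--nef}, meaning nef on the fibers of $\varphi$. Then
$\chi$ is dominant, the formation of $\varphi_*L$ commutes with base change,
and
\begin{equation}\label{dirim}
\varphi_*L\,=\,(E_G\times^G H^0(\chi))\otimes N\, ,\qquad
H^0(\chi)\,:=\,{\rm Ind}_B^G\,\chi\, .
\end{equation}
Every weight of $H^0(\chi)$ has the form $\chi-\sum n_\alpha\alpha$, where
$\alpha$ runs over the simple roots and $n_\alpha\geq 0$
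\cite[Part II, Proposition 2.2]{Ja}.

\section{Very ampleness criterion}\label{sec3}

Let $\varphi:Y\longrightarrow X$ be a flag bundle. We begin by extending the
number $\vartheta_{E,r}$ to all line bundles on $Y$, and relating it to direct
images. In characteristic zero this could be done with the canonical reduction
of $E_G$, as in \cite{FLQ}. The argument below, modeled on the use of minimal
sections in Harder's reduction theory \cite{Hr}, does not depend on the
characteristic.

By a \textit{multisection} we mean a morphism
$\sigma:C\longrightarrow\widetilde Y$ from an irreducible smooth projective
curve such that $\widetilde\varphi\circ\sigma$ is nonconstant. For a line
bundle $M$ on $\widetilde Y$, put
$$
h_\sigma(M)\,:=\,\frac{\deg\sigma^*M}{\deg(\widetilde\varphi\circ\sigma)}\, .
$$

\begin{lemma}\label{height}
There is a sequence of multisections $\sigma_j$ such that the limit
$$
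h(M)\,:=\,\lim_{j\to\infty}h_{\sigma_j}(M)
$$
exists for every line bundle $M$ on $\widetilde Y$, and $h(\cL_\alpha)\leq 0$
for every simple root $\alpha$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $H$ on $\widetilde Y$, and put
$h_0:=\inf_\sigma h_\sigma(H)\geq 0$. We will show that
\begin{equation}\label{est}
h_\sigma(\cL_\alpha)\,\leq\,2(h_\sigma(H)-h_0)
\end{equation}
for every multisection $\sigma:C\longrightarrow\widetilde Y$ and every simple
root $\alpha$.

Let $P_\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$.
The map $\widetilde Y\longrightarrow E_G/P_\alpha$ is a $\PP^1$--fibration with
relative tangent bundle $\cL_\alpha$. Its pullback to $C$ is a ruled surface
$S\longrightarrow C$, with a morphism $\tau:S\longrightarrow\widetilde Y$ and a
section lifting $\sigma$. Let $\ff_S$ be the numerical class of a fiber of
$S$, and let $\zeta$ be the class of $\tau^*\cL_\alpha=K^{-1}_{S/C}$. Then
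$\zeta^2=0$ and $\zeta\cdot\ff_S=2$. Write
$$
\tau^*H\,\equiv\,a\zeta+c\,\ff_S\, ;
$$
here $2a$ is a positive integer. Put $e:=\deg(\widetilde\varphi\circ\sigma)$.

The normalization of an irreducible curve $\Gamma\subset S$ dominating $C$ is a
multisection, of degree $e(\Gamma\cdot\ff_S)$ over $X$. Hence the class
$a\zeta+(c-eh_0)\ff_S$ has nonnegative degree on $\Gamma$. It has positive
degree on the fibers, so it is nef. Its square $4a(c-eh_0)$ is therefore
nonnegative, which gives $c\geq eh_0$. Restricting $\tau^*H$ to the section
that lifts $\sigma$, we get
$$
a\cdot h_\sigma(\cL_\alpha)\,=\,h_\sigma(H)-c/e\,\leq\,h_\sigma(H)-h_0\, .
$$
This proves \eqref{est}.

Choose $\sigma_j$ with $h_{\sigma_j}(H)\to h_0$. For any $M$, there is an $n$
such that both $H^{\otimes n}\otimes M$ and $H^{\otimes n}\otimes M^{-1}$ are
ample, so the sequence $h_{\sigma_j}(M)$ is bounded. The group of line bundles
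on $\widetilde Y$ modulo numerical equivalence is finitely generated. Hence,
after passing to a subsequence, all these sequences converge. The lemma now
follows from \eqref{est}.
\end{proof}

Define the homomorphism
$$
\vartheta\,:\,{\rm Pic}(Y)\,\longrightarrow\,{\mathbb R}\, ,\qquad
L\,\longmapsto\,h(\rho^*L)\, .
$$
It is nonnegative on nef line bundles, and $\vartheta(\varphi^*N)=\deg N$. Let
$\ff$ denote the numerical class of a fiber of $\varphi$, and put
$K_\varphi:=K_Y\otimes\varphi^*K^{-1}_X$.

\begin{proposition}\label{theta}
We have $\vartheta(K_\varphi)\geq 0$. For a $\varphi$--nef line bundle $L$ on
$Y$, the following hold.
\begin{enumerate}
\item If $\vartheta(L)>0$, then the vector bundle $\varphi_*L$ is ample.
\item $\vartheta(L)=\sup\{t\in{\mathbb Q}\mid L-t\,\ff\text{ is nef}\,\}$. In
particular, $\vartheta(L)>0$ if $L$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
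The line bundle $\rho^*K^{-1}_\varphi$ is associated to the sum of the weights
of ${\rm Lie}(G)/{\rm Lie}(P)$. These are positive roots, so
$\vartheta(K_\varphi)\geq 0$ by Lemma \ref{height}.

Assume that $\vartheta(L)>0$, and take $\chi$ and $N$ as in \eqref{chi}. Put
$f_j:=\widetilde\varphi\circ\sigma_j$. The multisection $\sigma_j$ is a
reduction of $f_j^*E_G$ to $B$. The $B$--module $H^0(\chi)$ has a filtration
with one dimensional quotients. So by \eqref{dirim}, the bundle
$f_j^*\varphi_*L$ has a filtration whose quotients are the line bundles
\begin{equation}\label{quot}
\sigma_j^*(\cL_\lambda\otimes\widetilde\varphi^*N)\, ,
\end{equation}
where $\lambda=\chi-\sum n_\alpha\alpha$ runs over the weights of $H^0(\chi)$.
We have
$$
h(\cL_\lambda\otimes\widetilde\varphi^*N)\,=\,
\vartheta(L)-\sum n_\alpha h(\cL_\alpha)\,\geq\,\vartheta(L)\,>\,0\, .
$$
Thus for large $j$ all the line bundles \eqref{quot} have positive degree.
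Then $f_j^*\varphi_*L$ is ample, and hence so is $\varphi_*L$.

For the second statement, write $t=u/v$ with $v>0$, fix $x\in X$, and put
$L':=L^{\otimes v}\otimes\varphi^*\cO_X(-ux)$. Then
$\vartheta(L')=v(\vartheta(L)-t)$. So if $L'$ is nef, then
$t\leq\vartheta(L)$. If $t<\vartheta(L)$, then $\varphi_*L'$ is ample by the
first statement, and $L'$ is nef because it is a quotient of
$\varphi^*\varphi_*L'$.
\end{proof}

In positive characteristic, $\mu_{\min}$ is not additive on tensor products.
The next lemma is a sufficient substitute. Its proof adapts the construction
used by Lange and Stuhler \cite{LS} to trivialize Frobenius periodic bundles.

\begin{lemma}\label{tensor}
Let $A$ and $V$ be nonzero vector bundles on $X$ such that
$\mu_{\min}(A)\geq 0$ and $V$ is ample. Then $\mu_{\min}(A\otimes V)>0$.
\end{lemma}

\begin{proof}
In characteristic zero, $A$ is nef, so $A\otimes V$ is ample. Assume that
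${\rm Char}(k)=p>0$. We first construct a finite \textit{separable} morphism
$f:X'\longrightarrow X$ of irreducible smooth projective curves, and a point
$x'\in X'$, such that the global sections of $(f^*V)(-x')$ span its generic
fiber.

Fix $x\in X$. By \cite[Theorem 2.7]{La}, the Harder--Narasimhan quotients of
some Frobenius pullback of $V$ remain semistable under all further Frobenius
pullbacks. Their slopes are positive because $V$ is ample. So for large $e$,
the bundle $V^{[q]}:=(F^e_X)^*V$, where $q:=p^e>1$, satisfies
$$
\mu_{\min}(V^{[q]})\,>\,\mu_{\max}(V)+2g\, .
$$
Then ${\rm Hom}(V^{[q]},\,V\otimes K_X(x+y))=0$ for all $y\in X$. By Serre
duality, $V^*\otimes V^{[q]}(-x)$ is globally generated. Consequently, there
is a homomorphism
$$
\eta\,:\,V\,\longrightarrow\,V^{[q]}
$$
which vanishes at $x$ and is generically an isomorphism.

Let $K$ be the function field of $X$, let $K^s$ be a separable closure of it,
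and put $n:=\rk(V)$. A local frame of $V$ induces one of $V^{[q]}$. Raising
the coordinates to the $q$--th power defines a map $s\longmapsto s^{[q]}$ from
$V\otimes K^s$ to $V^{[q]}\otimes K^s$, which does not depend on the frame.
Consider the equation $s^{[q]}=\eta(s)$. In coordinates it reads
\begin{equation}\label{AS}
s_i^q\,=\,\sum_{j=1}^n\eta_{ij}s_j\, ,\qquad 1\leq i\leq n\, .
\end{equation}
These equations define a $K$--algebra of dimension $q^n$, which is \'etale
because the matrix $(\eta_{ij})$ is invertible over $K$. So there are exactly
$q^n$ solutions in $V\otimes K^s$, and they form an ${\mathbb F}_q$--vector
space of dimension $n$.

An ${\mathbb F}_q$--basis $v_1,\cdots,v_n$ of the solutions is linearly
independent over $K^s$. Indeed, take a nontrivial relation $\sum c_iv_i=0$
with the fewest terms, one coefficient being $1$. Applying
$s\longmapsto\eta^{-1}(s^{[q]})$ gives $\sum c_i^qv_i=0$. Minimality forces
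$c_i^q=c_i$ for all $i$, which is a contradiction.

Let $f:X'\longrightarrow X$ be the normalization of $X$ in a finite separable
extension of $K$ over which all the $v_i$ are defined. Take a nonzero solution
$s$ and a point $y\in X'$. Use a frame of $V$ near $f(y)$, and put
$w:=\min_i{\rm ord}_y(s_i)$. From \eqref{AS},
$$
qw\,\geq\,w+\min_{i,j}{\rm ord}_y(f^*\eta_{ij})\, .
$$
Hence $w\geq 0$ for all $y$, and $w>0$ if $f(y)=x$. So for any
$x'\in f^{-1}(x)$, the $v_i$ are global sections of $(f^*V)(-x')$. This
completes the construction.

Now suppose that $\mu_{\min}(A\otimes V)\leq 0$. Then there is a surjection
$u:A\otimes V\longrightarrow Q$, where $Q$ is a nonzero semistable bundle of
nonpositive degree. Contracting $f^*u$ with $v_i$ gives a homomorphism
$$
f^*A\,\longrightarrow\,(f^*Q)(-x')\, .
$$
Since $f$ is separable, $\mu_{\min}(f^*A)\geq 0>\mu_{\max}((f^*Q)(-x'))$. So
all these homomorphisms vanish. As the $v_i$ span the generic fiber of $f^*V$,
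we get $u=0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{induct}
Let $L_0,\cdots,L_n$ be $\varphi$--nef line bundles on $Y$ with
$\vartheta(L_i)>0$. Let $\cI\subset\cO_Y$ be an ideal sheaf satisfying one of
the following conditions:
\begin{enumerate}
\item[(a)] $\cO_Y/\cI$ has length at most $n$;
\item[(b)] ${\rm Char}(k)=0$, and $\cI=\fm_{y_1}\cdots\fm_{y_n}$ for closed
points $y_i\in Y$.
\end{enumerate}
Then $\mu_{\min}(\varphi_*(\cI\otimes L_0\otimes\cdots\otimes L_n))>0$.
\end{lemma}

\begin{proof}
If $M$ is $\varphi$--nef and $\cJ$ is an ideal of finite colength, then
$\varphi_*(\cJ\otimes M)$ is a subsheaf of $\varphi_*M$ of full rank. In
particular, it is a nonzero vector bundle.

We prove case (a) by induction on $n$. For $n=0$ it follows from Proposition
\ref{theta}(1). Let $n\geq 1$. Choose an ideal $\cJ\supset\cI$ of colength at
most $n-1$ such that $\cJ/\cI$ has length at most one. Put
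$$
M:=L_0\otimes\cdots\otimes L_{n-1}\, ,\qquad
A:=\varphi_*(\cI\otimes M)\,\subset\,W:=\varphi_*(\cJ\otimes M)\, .
$$
By induction, $\mu_{\min}(W)>0$. The sheaf $W/A$ injects into
$\varphi_*((\cJ/\cI)\otimes M)$, so it has length at most one. Lemma
\ref{elem}(1) gives $\mu_{\min}(A)\geq 0$. The bundle $\varphi_*L_n$ is ample
by Proposition \ref{theta}(1), and hence
$\mu_{\min}(A\otimes\varphi_*L_n)>0$ by Lemma \ref{tensor}. The multiplication
$$
A\otimes\varphi_*L_n\,\longrightarrow\,\varphi_*(\cI\otimes M\otimes L_n)
$$
is generically surjective because \eqref{mult} is surjective. Now apply Lemma
\ref{elem}(2).

In case (b), put $A_i:=\varphi_*(\fm_{y_i}\otimes L_i)$ for $1\leq i\leq n$.
It has colength at most one in the ample bundle $\varphi_*L_i$. So
$\mu_{\min}(A_i)\geq 0$, and $A_i$ is nef. Hence
$(\varphi_*L_0)\otimes A_1\otimes\cdots\otimes A_n$ is ample. The
multiplication map from this bundle to
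$\varphi_*(\cI\otimes L_0\otimes\cdots\otimes L_n)$ is generically surjective,
and Lemma \ref{elem}(2) applies again.
\end{proof}

We can now prove the criterion from which the three theorems of the
introduction will be derived.

\begin{theorem}\label{crit}
Let $L_0,\cdots,L_{\ell+1}$ be $\varphi$--nef line bundles on $Y$ with
$\vartheta(L_i)>0$. Assume that
$$
L\,:=\,\varphi^*K_X\otimes L_0\otimes\cdots\otimes L_{\ell+1}
$$
has degree at least $\ell$ on the Schubert lines in the fibers of $\varphi$.
Then $L$ is $\ell$--very ample. In characteristic zero it is $\ell$--jet ample.
\end{theorem}

\begin{proof}
Let $Z\subset Y$ be defined by an ideal $\cI$ as in Lemma \ref{induct}, with
$n=\ell+1$. We claim that the sequence
\begin{equation}\label{seq}
0\,\longrightarrow\,\varphi_*(\cI\otimes L)\,\longrightarrow\,\varphi_*L
\,\longrightarrow\,\varphi_*(L\vert_Z)\,\longrightarrow\,0
\end{equation}
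is exact. Only the surjectivity is in question, and by Nakayama's lemma it can
be checked after tensoring with the residue field of each closed point
$x\in X$. Put $Y_x:=\varphi^{-1}(x)$. As $L$ is $\varphi$--nef and $Z$ is
finite, the resulting map is the restriction
$$
H^0(Y_x,\,L\vert_{Y_x})\,\longrightarrow\,
H^0(Z\cap Y_x,\,L\vert_{Z\cap Y_x})\, .
$$
The ideal of $Z\cap Y_x$ in $Y_x$ contains a product of $\ell+1$ ideals of
closed points. So this map is surjective by Lemma \ref{fiber}, proving the
claim.

By the projection formula, Lemma \ref{induct} and \eqref{van}, we have
$H^1(X,\,\varphi_*(\cI\otimes L))=0$. Taking global sections in \eqref{seq}
shows that \eqref{res} is surjective.
\end{proof}

\section{Very ample line bundles on Grassmann bundles}\label{sec4}

In this section $Y=\Gr_r(E)$. By \cite[Propositions 4.1 and 4.4]{BP}, the
class $\cO_{\Gr_r(E)}(1)-t\,\ff$ is nef if and only if
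$t\leq\vartheta_{E,r}$. Therefore, Proposition \ref{theta}(2) gives
\begin{equation}\label{grth}
\vartheta(\cO_{\Gr_r(E)}(m)\otimes\varphi^*N)\,=\,
m\,\vartheta_{E,r}+\deg N\, .
\end{equation}
From here on in this section, $\vartheta$ stands for a rational number, as in
Theorem \ref{thmA}.

\subsection{Sufficiency}

To apply Theorem \ref{crit}, we have to split a line bundle into as many
factors as possible. This is done with the Hirzebruch--Jung algorithm.

\begin{lemma}\label{lattice}
Let $\vartheta\in\mathbb Q$, and define the semigroup
$$
\Sigma\,:=\,\{(a,c)\in{\mathbb Z}^2\mid a\geq 0,\ a\vartheta+c>0\}\, .
$$
Let $m\geq 0$, $s\geq 1$ and $b$ be integers such that
$m\lceil n\vartheta\rceil+nb\geq s$ for all $n\geq 1$. Then $(m,b)$ is a sum of
$s$ elements of $\Sigma$.
\end{lemma}

\begin{proof}
Taking $n$ to be the denominator of $\vartheta$, we see that
$m\vartheta+b>0$.

We define vectors $u_i=(a_i,c_i)$ inductively, writing
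$t_i:=a_i\vartheta+c_i$. Put
$$
u_0:=(0,1)\, ,\qquad u_1:=(1,\,1-\lceil\vartheta\rceil)\, ,\qquad
u_{i+1}:=e_iu_i-u_{i-1}\, ,
$$
where $e_i$ is the smallest integer with $e_it_i>t_{i-1}$. We have
$0<t_1\leq t_0=1$. If $0<t_i\leq t_{i-1}$, then $e_i\geq 2$ and
$0<t_{i+1}\leq t_i$. By induction, for all $i\geq 0$,
\begin{equation}\label{HJ}
0<t_{i+1}\leq t_i\, ,\qquad 0\leq a_i<a_{i+1}\, ,\qquad
a_{i+1}c_i-a_ic_{i+1}=1\, .
\end{equation}
Thus $u_i\in\Sigma$, and the ratios $t_i/a_i$ decrease from $\infty$ to $0$.
Since $m\geq 0$ and $m\vartheta+b>0$, there is an $i$ such that
$$
(m,b)\,=\,\beta u_i+\gamma u_{i+1}
$$
with $\beta,\gamma\geq 0$. The last equality in \eqref{HJ} shows that $\beta$
and $\gamma$ are integers.

Put $n:=a_{i+1}-a_i\geq 1$ and $d:=c_i-c_{i+1}$. Then
$d-n\vartheta=t_i-t_{i+1}\geq 0$, so $d\geq\lceil n\vartheta\rceil$. By
\eqref{HJ}, the linear form $(a,c)\longmapsto ad+nc$ takes the value $1$ on
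both $u_i$ and $u_{i+1}$. Hence
$$
\beta+\gamma\,=\,md+nb\,\geq\,m\lceil n\vartheta\rceil+nb\,\geq\,s\, .
$$
So $(m,b)$ is a sum of at least $s$ elements of $\Sigma$. Grouping terms gives
exactly $s$.
\end{proof}

\begin{proposition}\label{suff}
Assume that \eqref{cond} holds with $\vartheta=\vartheta_{E,r}$. Then
$\cO_{\Gr_r(E)}(m)\otimes\varphi^*N$ is $\ell$--very ample, and in
characteristic zero it is $\ell$--jet ample.
\end{proposition}

\begin{proof}
By Lemma \ref{lattice}, we can write
$$
(m,\,\deg N-2g+2)\,=\,\sum_{i=0}^{\ell+1}(m_i,b_i)
$$
with $m_i\geq 0$ and $m_i\vartheta+b_i>0$. Choose line bundles $N_i$ on $X$ of
degrees $b_i$ whose tensor product is $N\otimes K^{-1}_X$. By \eqref{grth},
the line bundles $L_i:=\cO_{\Gr_r(E)}(m_i)\otimes\varphi^*N_i$ satisfy the
first hypothesis of Theorem \ref{crit}. Their tensor product has degree
$m\geq\ell$ on the lines in the fibers. So that theorem applies.
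\end{proof}

\subsection{Necessity}

Assume that $g\geq 1$, and that the $p$--rank of $X$ is positive if
${\rm Char}(k)=p>0$. Then for every $n\geq 1$ there is a connected cyclic
\'etale covering $f:C\longrightarrow X$ of degree $n$. For a line bundle $M$ on
$C$ of degree $d$, put
\begin{equation}\label{V}
V\,:=\,f_*M\, .
\end{equation}
The bundle $f^*V$ is the direct sum of the Galois conjugates of $M$. So $V$ is
semistable of rank $n$ and degree $d$, and all its Frobenius pullbacks are
semistable. Let $\PP(V)$ be the bundle of one dimensional quotients of $V$.
The evaluation map $f^*V\longrightarrow M$ defines a morphism
\begin{equation}\label{emb}
C\,\longrightarrow\,\PP(V)
\end{equation}
over $X$ which pulls $\cO_{\PP(V)}(1)$ back to $M$. It is a closed embedding,
because $f$ is \'etale and the points of $f^{-1}(x)$ go to the distinct
coordinate quotients of $V_x=\bigoplus_{f(y)=x}M_y$.

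\begin{proposition}\label{nec}
Let $X$ be as above, and let $r,m,\ell,\vartheta,N$ be as in Theorem
\ref{thmA}. If \eqref{cond} fails, then there is a vector bundle $E$ on $X$ of
rank greater than $r$, with $\vartheta_{E,r}=\vartheta$, such that
$\cO_{\Gr_r(E)}(m)\otimes\varphi^*N$ is not $\ell$--very ample.
\end{proposition}

\begin{proof}
Let $V'$ be a bundle of the form \eqref{V} of slope $\vartheta$, and let $\xi$
be a line bundle on $X$ with $r\deg\xi\leq\vartheta$. For any $V$ of the form
\eqref{V} with $d/n\geq\vartheta$, define
$$
E\,:=\,\xi^{\oplus(r-1)}\oplus\big((V'\oplus V)\otimes\xi^{\otimes(1-r)}\big)\, .
$$
The slopes of the summands satisfy
$$
\deg\xi\,\leq\,\vartheta-(r-1)\deg\xi\,\leq\,d/n-(r-1)\deg\xi\, .
$$
Hence $\vartheta_{E,r}=\vartheta$. Put
$L:=\cO_{\Gr_r(E)}(m)\otimes\varphi^*N$. Sending a one dimensional quotient
$Q$ of $V_x$ to the quotient
$\xi_x^{\oplus(r-1)}\oplus(Q\otimes\xi_x^{\otimes(1-r)})$ of $E_x$ defines a
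closed embedding $\PP(V)\hookrightarrow\Gr_r(E)$, under which
$\cO_{\Gr_r(E)}(1)$ restricts to $\cO_{\PP(V)}(1)$. Composing it with
\eqref{emb} embeds $C$ in $\Gr_r(E)$, and
$$
L\vert_C\,=\,M^{\otimes m}\otimes f^*N\, .
$$

The restriction of an $\ell$--very ample line bundle to a closed subvariety is
$\ell$--very ample. If $m<\ell$, restricting to a line in a fiber shows that
$L$ is not $\ell$--very ample, for any choice of $V$.

Otherwise there is an $n\geq 1$ such that, with $d:=\lceil n\vartheta\rceil$,
$$
j\,:=\,md+n(\deg N-2g+2)\,\leq\,\ell+1\, .
$$
Use these values of $n$ and $d$. Since $f$ is \'etale,
$\deg(L\vert_C)=\deg K_C+j$. Multiplication by $m$ is surjective on
${\rm Pic}^0(C)$, so by the choice of $M$ we can make $L\vert_C$ any line
bundle of this degree.

If $j\geq 1$, arrange that $L\vert_C=K_C(D)$ with $D$ effective of degree $j$.
The restriction of the sections of $K_C(D)$ to $D$ has cokernel
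$H^1(C,K_C)\neq 0$, and $D$ has length at most $\ell+1$. If $j\leq 0$, arrange
that $L\vert_C=K_C(y-D)$, where $D$ is effective of degree $1-j$ and $y$ is a
point outside its support. Then $y$ is a base point of $K_C(y)$, and hence of
$L\vert_C$. In both cases $L$ is not $\ell$--very ample.
\end{proof}

Proposition \ref{suff} and Proposition \ref{nec} prove Theorem \ref{thmA}.

\begin{remark}\label{rem0}
Put $\lambda(n):=m\lceil n\vartheta\rceil+n(\deg N-2g+2)$, and let $q$ be the
denominator of $\vartheta$. Then $\lambda(n+q)=\lambda(n)+\lambda(q)$. So only
the values $n\leq q$ matter in \eqref{cond}.

If $g=0$, then $E$ splits, $\vartheta_{E,r}$ is an integer, and \eqref{cond}
says that $m\geq\ell$ and $m\vartheta_{E,r}+\deg N\geq\ell$. This is necessary
for every $E$: restrict to a line in a fiber, and to the section given by $r$
summands of lowest degree.

If $g\geq 1$, $\vartheta>0$ and $N=\cO_X$, then
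$n\leq\lceil n\vartheta\rceil/\vartheta$ gives
$\lambda(n)\geq\lceil n\vartheta\rceil(m-(2g-2)/\vartheta)$. So \eqref{cond}
holds for $m>\ell+1+(2g-2)/\vartheta$, which proves \eqref{power}. When
$1/\vartheta$ is an integer, this inequality is the case $n=1/\vartheta$ of
\eqref{cond}, so it is optimal.
\end{remark}

\section{Adjoint line bundles on flag bundles}\label{sec5}

We return to an arbitrary flag bundle $\varphi:Y\longrightarrow X$, with the
homomorphism $\vartheta$ of Section \ref{sec3}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Each $L_i$ has degree at least one on the Schubert lines in the fibers, and
$\vartheta(L_i)>0$ by Proposition \ref{theta}(2). So Theorem \ref{crit}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Define
$$
L_0\,:=\,K_\varphi\otimes L_{\ell+2}\otimes\cdots\otimes L_s\, .
$$
The number of ample factors here is $s-\ell-1\geq\iota>0$. So $L_0$ is
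$\varphi$--nef, and $\vartheta(L_0)>0$ by Proposition \ref{theta}. We have
$$
K_Y\otimes L_1\otimes\cdots\otimes L_s\,=\,
\varphi^*K_X\otimes L_0\otimes L_1\otimes\cdots\otimes L_{\ell+1}\, ,
$$
and this line bundle has degree at least $\ell+1$ on the Schubert lines in the
fibers. So Theorem \ref{crit} applies.

To deduce Fujita's conjectures we must check that $\iota\leq\dim Y$. In the
embedding given by $\cO_{G/P}(1)$, a Schubert line $\Lambda$ is a line. Its
normal bundle in $G/P$ is thus a subbundle of a direct sum of copies of
$\cO_\Lambda(1)$, and so it has degree at most $\dim G/P-1$. By adjunction,
$\deg(K^{-1}_{G/P}\vert_\Lambda)\leq\dim G/P+1=\dim Y$.
\end{proof}

\begin{remark}\label{sharp}
The number $\ell+2$ in Theorem \ref{thmB} is optimal for every $X$, $G/P$ and
$\ell$. To see this, take $Y=X\times G/P$ and
$L=\cO_X(x)\boxtimes\cO_{G/P}(1)$. The restriction of
$\varphi^*K_X\otimes L^{\otimes(\ell+1)}$ to a constant section is
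$K_X((\ell+1)x)$, which is not $\ell$--very ample.

For Theorem \ref{thmC}, let $X$ be an elliptic curve, and let $V$ be a stable
bundle on $X$ of rank $n\geq 2$ and degree one. Frobenius pullback preserves
semistability on $X$, so $V$ is ample. On $Y=\PP(V)$ we have $\iota=n$, and
$$
K_Y\otimes\cO_{\PP(V)}(n+\ell)\,=\,\cO_{\PP(V)}(\ell)\otimes\varphi^*\det V\, .
$$
By Riemann--Roch there is a nonzero map from $V$ to any line bundle of degree
one, and it is surjective because $V$ is ample. On the corresponding section
of $Y$, the above line bundle has degree $\ell+1$, so it is not $\ell$--very
ample. Thus $\iota+\ell+1$ cannot be replaced by $\iota+\ell$, for any $\ell$.
\end{remark}

\begin{remark}
Theorem \ref{thmB} has no analogue for projective normality with a fixed number
of factors. In the second example of Remark \ref{sharp}, $K_X$ is trivial and
$$
\dim H^0(\PP(V),\,\cO_{\PP(V)}(m))\,=\,\deg{\rm Sym}^m(V)\,=\,
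\binom{n+m-1}{m-1}\, .
$$
This is a polynomial in $n$ of degree $m-1$. So for fixed $m\geq 1$ and large
$n$, the space $H^0(\cO_{\PP(V)}(2m))$ has larger dimension than
$H^0(\cO_{\PP(V)}(m))^{\otimes 2}$.
\end{remark}

Finally, we show that the statements on jets require characteristic zero.

\begin{proposition}\label{jets}
Let ${\rm Char}(k)=p>0$ and $g=2$. There is an ample vector bundle $V$ of rank
two on $X$ such that for all $\ell\geq 4p$, neither
$\varphi^*K_X\otimes\cO_{\PP(V)}(\ell+2)$ nor
$K_{\PP(V)}\otimes\cO_{\PP(V)}(\ell+3)$ is $\ell$--jet ample.
\end{proposition}

\begin{proof}
By a theorem of Lange and Pauly \cite{LP}, every curve of genus at least two in
characteristic $p$ has a stable bundle $W$ of rank two and trivial determinant
such that $F_X^*W$ is not semistable. Let $M\subset F^*_XW$ be the
destabilizing line subbundle. As $W$ is stable, the canonical connection on
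$F^*_XW$ does not preserve $M$. So it induces a nonzero homomorphism
$M\longrightarrow M^{-1}\otimes K_X$. Hence $\deg M=1$.

Fix $x\in X$ and a local parameter $z$ at $x$. Choose a frame $w_1,w_2$ of $W$
near $x$ such that $F_X^*w_1$ does not span the fiber $M_x$. Then $M$ is
generated near $x$ by $F_X^*w_2-a\,F_X^*w_1$ for some regular function $a$. Let
$V\supset W$ be the bundle of degree one which equals $W$ outside $x$ and has
the frame $v_1:=w_1/z$, $v_2:=w_2$ near $x$. The generator of $M$ becomes
$$
F_X^*v_2-az^p\,F_X^*v_1\, .
$$
So $M$ is a subbundle of $F^*_XV$, and the quotient $Q$ has degree $p-1>0$.
Therefore $F^*_XV$ is ample, and so is $V$.

The quotient $Q$ defines a morphism of schemes $\sigma:X\longrightarrow\PP(V)$
with $\varphi\circ\sigma=F_X$ and $\sigma^*\cO_{\PP(V)}(1)=Q$. The functions
$z$ and $v_2/v_1$ are local coordinates at $y:=\sigma(x)$, and they pull back
to $z^p$ and $az^p$ respectively.

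Suppose that $\cO_{\PP(V)}(m)\otimes\varphi^*N$ is $\ell$--jet ample. Then it
has a section which, in a local trivialization, is congruent to $z^\ell$
modulo $\fm_y^{\ell+1}$. Its pullback by $\sigma$ vanishes at $x$ to order
exactly $p\ell$. Hence
$$
m(p-1)+p\deg N\,\geq\,p\ell\, .
$$
For the two line bundles in the statement, $(m,\deg N)$ is $(\ell+2,\,2)$ and
$(\ell+1,\,3)$ respectively. The inequality then reads $\ell\leq 4p-2$ and
$\ell\leq 4p-1$.
\end{proof}

\begin{thebibliography}{CKMS}

\bibitem[ABB]{ABB} A. Alzati, M. Bertolini and G. M. Besana, Numerical
criteria for very ampleness of divisors on projective bundles over an elliptic
curve, \textit{Canad. J. Math.} \textbf{48} (1996), 1121--1137.

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran,
Pseudo-effective cone of Grassmann bundles over a curve, \textit{Geom.
Dedicata} \textbf{172} (2014), 69--77.

\bibitem[BP]{BP} I. Biswas and A. J. Parameswaran, Nef cone of flag bundles
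over a curve, \textit{Kyoto J. Math.} \textbf{54} (2014), 353--366;
arXiv:1302.2390.

\bibitem[BK]{BK} M. Brion and S. Kumar, \textit{Frobenius splitting methods in
geometry and representation theory}, Progress in Mathematics 231,
Birkh\"auser, 2005.

\bibitem[Bu]{Bu} D. C. Butler, Normal generation of vector bundles over a
curve, \textit{J. Differential Geom.} \textbf{39} (1994), 1--34.

\bibitem[CKMS]{CKMS} J. Chen, A. K\"uronya, Y. Mustopa and J. Stix, Convex
Fujita numbers: projective bundles, arXiv:2405.11099.

\bibitem[Da]{Da} K. Dao, Fujita's very ampleness conjecture for
$\PP^{n-1}$--bundles over curves, arXiv:2611.09532.

\bibitem[FLQ]{FLQ} Y. Fan, W. Luo and B. Qu, Arakelov geometry on flag
varieties over function fields and related topics, arXiv:2403.06808.

\bibitem[Fuj]{Fuj} T. Fujita, On polarized manifolds whose adjoint bundles are
not semipositive, in: \textit{Algebraic geometry, Sendai, 1985}, Adv. Stud.
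Pure Math. 10, North-Holland, 1987, 167--178.

\bibitem[GZZ]{GZZ} Y. Gu, L. Zhang and Y. Zhang, Counterexamples to Fujita's
conjecture on surfaces in positive characteristic, \textit{Adv. Math.}
\textbf{400} (2022), 108271.

\bibitem[Hr]{Hr} G. Harder, Halbeinfache Gruppenschemata \"uber
vollst\"andigen Kurven, \textit{Invent. Math.} \textbf{6} (1968), 107--149.

\bibitem[Ha]{Ha} R. Hartshorne, Ample vector bundles, \textit{Inst. Hautes
\'Etudes Sci. Publ. Math.} \textbf{29} (1966), 63--94.

\bibitem[Ja]{Ja} J. C. Jantzen, \textit{Representations of algebraic groups},
second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc.,
2003.

\bibitem[LP]{LP} H. Lange and C. Pauly, On Frobenius-destabilized rank-2 vector
bundles over curves, \textit{Comment. Math. Helv.} \textbf{83} (2008),
179--209.

\bibitem[LS]{LS} H. Lange and U. Stuhler, Vektorb\"undel auf Kurven und
Darstellungen der algebraischen Fundamentalgruppe, \textit{Math. Z.}
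\textbf{156} (1977), 73--83.

\bibitem[La]{La} A. Langer, Semistable sheaves in positive characteristic,
\textit{Ann. of Math.} \textbf{159} (2004), 251--276.

\bibitem[Laz]{Laz} R. Lazarsfeld, \textit{Positivity in algebraic geometry II},
Springer-Verlag, 2004.

\bibitem[Mi]{Mi} Y. Miyaoka, The Chern classes and Kodaira dimension of a
minimal variety, in: \textit{Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure
Math. 10, North-Holland, 1987, 449--476.

\bibitem[Op]{Op} OpenAI, Fujita's freeness conjecture, preprint (2026),
\texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
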